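\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\bigtriangleup}

\begin{document}

\title[Fej\'er means over convex regions]{Fej\'er means of multiple Walsh--Fourier series over convex regions: convergence in the plane, divergence in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2017 G\'at proved that the triangular Fej\'er means of the double Walsh--Fourier series of an integrable function converge almost everywhere. We prove that the triangle can be replaced by any bounded open convex region containing the origin, in particular by a disc. We also prove that, unlike in the trigonometric case, the dimension cannot be raised. The $d$-dimensional triangular Fej\'er means converge almost everywhere for all integrable functions if and only if $d\le2$, and in $L^1$ norm if and only if $d\le3$. For both kinds of convergence the critical order of triangular Riesz summation is $d\log_2\frac{1+\sqrt3}{2}-1+o(1)$ as $d\to\infty$.
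\end{abstract}

\maketitle

\section{introduction}

In 1955 Fine \cite{fine} proved the Walsh analogue of the Fej\'er--Lebesgue theorem: the Fej\'er means of an integrable function of one variable converge to it almost everywhere. In several variables one must also choose a region, whose dilates define the partial sums. For the trigonometric system Fefferman \cite{fef} showed that polygonal partial sums converge a.e.\ for $f\in L^p$, $p>1$. The Walsh system behaves differently. By a theorem of Harris \cite{har}, triangular and circular partial sums can diverge a.e.\ in each $L^p$ with $1\le p<2$. Hence a summation method is needed even for $p>1$, and the following question arises. For which regions, and in which dimensions, do the Fej\'er means recover every integrable function?

For squares the answer is positive by Weisz \cite{wmar}, and for cubes of any dimension by Goginava \cite{gog}. For the triangle, Goginava and Weisz \cite{gw} obtained a.e.\ convergence along the indices $2^n$, G\'at and Goginava \cite{gg} obtained norm convergence, and G\'at \cite{gat} obtained a.e.\ convergence of the whole sequence. The last result is the Walsh version of a theorem of Herriot \cite{her}. For the trigonometric system the triangular Fej\'er means converge a.e.\ and in norm in every dimension (see \cite{wsur}). For the Walsh system we know of no earlier answer for the disc, for a general polygon, or for the simplex in dimension $d\ge3$. This paper settles these cases.

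We now fix the notation; see \cite{sws} for background. Let $\N=\{0,1,\dots\}$ and $I=[0,1)$. Write $k=\sum_jk_j2^j$ for $k\in\N$ and $x=\sum_jx_j2^{-j-1}$ for $x\in I$, using terminating expansions where possible. The Rademacher and Walsh--Paley functions are $r_j(x)=(-1)^{x_j}$ and $\omega_k=\prod_jr_j^{k_j}$. For $k=(k^1,\dots,k^d)\in\N^d$ and $x\in I^d$ put
\[
\omega_k(x)=\prod_{i=1}^d\omega_{k^i}(x^i),\qquad \hat f(k)=\int_{I^d}f\omega_k .
\]
For $\xi\in\R^d$ let $|\xi|=\max_i|\xi^i|$ and $\ell(\xi)=\xi^1+\dots+\xi^d$. If $M\ge1$ is a power of two, set
\[
A_M=\{\nu\in\N^d:M\le|\nu|<2M\}.
\]
Dyadic addition is denoted by $\dotplus$. The operator $E_nf=\sum_{|k|<2^n}\hat f(k)\omega_k$ averages $f$ over the dyadic cubes of side $2^{-n}$. Constants $C$ may depend on the dimension, the region and the order of summation.

Let $\Omega\subset\R^d$ be a bounded open convex set containing the origin, and let $\rho(\xi)=\inf\{t>0:\xi\in t\Omega\}$. The partial sums and the Riesz means of order $\alpha>0$ are
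\[
S_t^\Omega f=\sum_{k\in t\Omega\cap\N^d}\hat f(k)\omega_k,\qquad
\sigma_R^{\Omega,\alpha}f=\sum_{k\in\N^d}\Bigl(1-\frac{\rho(k)}R\Bigr)_+^\alpha\hat f(k)\omega_k ,
\]
and $\sigma_*^{\Omega,\alpha}f=\sup_{R>0}|\sigma_R^{\Omega,\alpha}f|$. The Fej\'er means are
\[
\sigma_R^{\Omega,1}f=\frac1R\int_0^RS_t^\Omega f\,dt .
\]
When $\Omega$ is the unit ball of $\ell^1$, so that $\rho=\ell$ on $[0,\infty)^d$, we write $\tr$ for $\Omega$ and call the means triangular. For a positive integer $n$,
\[
\sigma_n^{\tr}f:=\sigma_n^{\tr,1}f=\frac1n\sum_{j=1}^nS_j^{\tr}f .
\]
The $(n+1)$-st mean of \cite{gat} is $\frac n{n+1}\sigma_n^{\tr}f$.

Our first result says that in the plane every convex region is admissible. No smoothness, curvature or rationality of slopes is assumed.

\begin{thm}\label{plane}
Let $\Omega\subset\R^2$ be a bounded open convex set containing the origin, and let $\alpha\ge15/16$. Then $\sigma_*^{\Omega,\alpha}$ is of weak type $(L^1,L^1)$ and of type $(L^p,L^p)$ for $1<p\le\infty$. For every $f\in L^1(I^2)$ we have $\sigma_R^{\Omega,\alpha}f\to f$ a.e.\ and in $L^1$ norm as $R\to\infty$. The same holds for the Bochner--Riesz means, whose multiplier is $(1-\rho(k)^2/R^2)_+^\alpha$.
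\end{thm}

The second result determines the dimensions in which triangular Fej\'er summation works.

\begin{thm}\label{dimension}
{\rm(a)} The relation $\sigma_n^{\tr}f\to f$ a.e.\ holds for all $f\in L^1(I^d)$ if and only if $d\le2$. For $d\ge3$ there are $p>1$ and $f\in L^p(I^d)$ such that $\limsup_n|\sigma_n^{\tr}f|=\infty$ a.e.

{\rm(b)} The relation $\|\sigma_n^{\tr}f-f\|_1\to0$ holds for all $f\in L^1(I^d)$ if and only if $d\le3$. For $d\le3$ the means of each $f\in C([0,1]^d)$ converge to $f$ uniformly on $I^d$. For $d\ge4$ there is an $f\in C([0,1]^d)$ whose means are unbounded at the origin.
\end{thm}

Thus in dimension three the means always converge in norm, and yet they may diverge almost everywhere. The third result shows that no fixed order of summation suffices in all dimensions. Put
\[
\kappa=\log_2\frac{1+\sqrt3}2=0.4499\ldots
\]

\begin{thm}\label{order}
There are numbers $0\le\beta_d\le\alpha_d$ with the following properties for $\alpha>0$. The means $\sigma_R^{\tr,\alpha}f$ converge to $f$ a.e.\ for all $f\in L^1(I^d)$ if $\alpha>\alpha_d$, and this fails if $\alpha<\alpha_d$. They converge to $f$ in norm for all $f\in L^1(I^d)$ if $\alpha>\beta_d$, and this fails if $\alpha<\beta_d$. Moreover,
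\begin{equation}\label{asym}
\kappa d-1\le\beta_d\le\alpha_d\le\kappa d-1+o(1)\qquad(d\to\infty).
\end{equation}
\end{thm}

We do not claim that $15/16$ is the best order in Theorem \ref{plane}, and we do not treat the ball in dimension $d\ge3$.

The proof in \cite{gat} estimates the kernels digit by digit. We work instead with the Walsh--Fourier coefficients of the multiplier itself. After a dilation we may, and always do, assume that $\rho(\xi)\ge|\xi|$. Put
\[
m_r(\xi)=(r-\rho(\xi))_+^\alpha\qquad(\xi\in I^d,\ 1/2<r\le1).
\]
All suprema in $r$ are taken over this range. The main tool for Theorem \ref{plane} is the following estimate.

\begin{lem}\label{shell}
Let $d=2$ and $\alpha=15/16$. For every power of two $M\ge1$,
\[
\sum_{\nu\in A_M}\sup_r|\hat m_r(\nu)|\le CM^{-1/1008}.
\]
\end{lem}

For the other two theorems we use the polynomials
\begin{equation}\label{Pn}
P_n(z)=\sum_Np_{n,N}(x)z^N:=\sum_{|k|<2^n}\omega_k(x)z^{\ell(k)}
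=\prod_{j=0}^{n-1}\prod_{i=1}^d\bigl(1+r_j(x^i)z^{2^j}\bigr).
\end{equation}
We regard $x\in I^d$ as a random point and write $\E$ for integration in $x$. Let $\|P\|$ be the largest modulus of a coefficient of a polynomial $P$. The numbers in Theorem \ref{order} are
\begin{equation}\label{ab}
\alpha_d=\limsup_{n\to\infty}\frac{\log_2\E\|P_n\|}n,\qquad
\beta_d=\limsup_{n\to\infty}\frac{\log_2\max_N\E|p_{n,N}|}n .
\end{equation}
Theorem \ref{dimension} rests on three inequalities for them.

\begin{lem}\label{small}
We have $\beta_3<1<\alpha_3$ and $\beta_4>1$.
\end{lem}

Several devices in the proofs are known from other settings. Absolutely convergent expansions of a multiplier are a classical tool in trigonometric summability \cite{tb}, and the logarithmic bound for shifted maximal functions in Lemma \ref{transfer} is standard. Cutting a multiplier into almost flat sectors goes back to Fefferman \cite{fef2}; for general convex regions see Seeger and Ziesler \cite{sz}. Our estimates of lacunary trigonometric products are modelled on those used for sums of digits by Gelfond \cite{gel} and by Mauduit and Rivat \cite{mr}. The splitting into even and odd coefficients in the proof of Lemma \ref{small} is the usual recursion for a subdivision scheme.

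\section{lemmas and proofs}

We begin with two identities. Comparing binary digits gives
\begin{equation}\label{sym}
\omega_\nu(2^{-n}k)=\omega_k(\{2^{-n}\nu\})\qquad(\nu,k\in\N^d,\ |k|<2^n),
\end{equation}
where $\{\cdot\}$ is the coordinatewise fractional part. Next let $s=2^{-j}$. For $F\in L^1(I^d)$ and $q\in\N^d$ with $|q|<2^j$, put $F_q(\zeta)=F(s(q+\zeta))$, $\zeta\in I^d$. Every $\nu\in\N^d$ is uniquely of the form $2^j\mu+\nu'$ with $\mu,\nu'\in\N^d$ and $|\nu'|<2^j$, and
\begin{equation}\label{local}
\hat F(2^j\mu+\nu')=s^d\sum_{|q|<2^j}\omega_{\nu'}(sq)\widehat{F_q}(\mu).
\end{equation}
If $M\ge2^j$, then $\nu\in A_M$ exactly when $\mu\in A_{Ms}$.

\begin{lem}\label{transfer}
{\rm(a)} If $\sup_r\sum_\nu|\hat m_r(\nu)|<\infty$, then the operators $\sigma_R^{\Omega,\alpha}$ are uniformly bounded on $L^p(I^d)$, $1\le p\le\infty$.

{\rm(b)} If $\sum_\nu\log(2+|\nu|)\sup_r|\hat m_r(\nu)|<\infty$, then $\sigma_*^{\Omega,\alpha}$ is of weak type $(L^1,L^1)$ and of type $(L^p,L^p)$, $1<p\le\infty$.
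\end{lem}

\begin{proof}
For $R\le1$ the mean equals $\hat f(0)$, so we may assume that $R=2^nr$ with $n\in\N$ and $1/2<r\le1$. Only indices with $|k|<2^n$ occur in the mean. Since $m_r$ is continuous, $E_jm_r\to m_r$ everywhere on $I^d$. Hence its absolutely convergent Walsh series represents it at every point. Evaluating the series at $2^{-n}k$ and using \eqref{sym}, we get
\[
\sigma_R^{\Omega,\alpha}f(x)=r^{-\alpha}\sum_\nu\hat m_r(\nu)\,E_nf(x\dotplus\{2^{-n}\nu\}).
\]
This proves (a). It also shows that $\sigma_*^{\Omega,\alpha}f\le CUf$, where
\[
Uf(x)=\sum_\nu c_\nu\sup_n|E_nf(x\dotplus\{2^{-n}\nu\})|,\qquad c_\nu=\sup_r|\hat m_r(\nu)|.
\]
The operator $U$ is countably subadditive and bounded on $L^\infty$. Let $b$ have integral zero and be supported in a dyadic cube $Q$ of side $2^{-a}$. If $n\le a$, then $E_nb=0$. If $n\ge a+\log_2(1+|\nu|)$, then $E_nb$ is supported in $Q$ and dyadic translation by $\{2^{-n}\nu\}$ preserves $Q$. At most $\log_2(1+|\nu|)$ values of $n$ remain, so
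\[
\int_{I^d\setminus Q}Ub\le\sum_\nu c_\nu\log_2(1+|\nu|)\,\|b\|_1\le C\|b\|_1 .
\]
The dyadic Calder\'on--Zygmund decomposition now gives the weak type, and interpolation gives the rest of (b).
\end{proof}

We shall need the Walsh coefficients of an ordinary exponential,
\[
g(y,\mu)=\int_{I^d}e^{iy\cdot\zeta}\omega_\mu(\zeta)\,d\zeta\qquad(y\in\R^d,\ \mu\in\N^d).
\]

\begin{lem}\label{expo}
Let $K\ge1$ be a power of two.

{\rm(a)} For $Y>0$,
\[
\sum_{\mu\in A_K}\sup_{|y|\le Y}|g(y,\mu)|\le C\,\frac{Y(1+Y)^d}K .
\]

{\rm(b)} If $d=2$, $|\gamma|\le L$ and $7/9<\alpha<1$, then
\[
\sum_{\mu\in A_K}\int_\R\frac{|g(t\gamma,\mu)|}{(1+|t|)^{1+\alpha}}\,dt\le C_{L,\alpha}K^{7/9-\alpha}.
\]
\end{lem}

\begin{proof}
In one variable the independence of the digits of $\zeta$ gives
\begin{equation}\label{prod}
|g(y,\mu)|=\prod_{j:\mu_j=0}|\cos(2^{-j-2}y)|\prod_{j:\mu_j=1}|\sin(2^{-j-2}y)|.
\end{equation}
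For $|y|\le Y$ this is at most $\prod_{j:\mu_j=1}\min(1,2^{-j}Y)$. The sum of these majorants over all $\mu$ is
\[
\prod_{j\ge0}\bigl(1+\min(1,2^{-j}Y)\bigr)\le C(1+Y).
\]
If we sum only over $K\le\mu<2K$, the leading digit of $\mu$ supplies an extra factor $Y/K$. In $d$ variables $g$ is a product, and some coordinate of $\mu\in A_K$ lies in $[K,2K)$. This proves (a).

Again in one variable, \eqref{prod} yields
\[
W(y):=\sum_\mu|g(y,\mu)|=\prod_{j\ge1}\bigl(1+|\sin(2^{-j}y)|\bigr)^{1/2},
\]
and the sum over $K\le\mu<2K$ is at most $\min(1,|y|/K)W(y)$. Let
\[
J_n=\int_0^\pi\prod_{j=0}^{n-1}(1+|\sin2^jt|)\,dt .
\]
The factors with $j\ge1$ have period $\pi/2$. We may therefore replace the first factor by $1+(|\sin t|+|\cos t|)/2$, which is at most $1+2^{-1/2}<2^{7/9}$. Thus $J_n\le2^{7/9}J_{n-1}$. On $[0,2^n\pi]$ the factors of $W^2$ with $j>n$ have a bounded product. Substituting $y=2^nt$, we obtain
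\[
\frac1Y\int_0^YW(y)^2\,dy\le C(1+Y)^{7/9}\qquad(Y>0).
\]
By the Cauchy--Schwarz inequality,
\[
\int_{-T}^TW(t\gamma^1)W(t\gamma^2)\,dt\le C_LT^{1+7/9}\qquad(T\ge1).
\]
So the expression in (b) is at most
\[
C_L\sum_{T=1,2,4,\dots}T^{7/9-\alpha}\min(1,T/K)\le C_{L,\alpha}K^{7/9-\alpha}.\qedhere
\]
\end{proof}

Convexity enters only through the next lemma.

\begin{lem}\label{flat}
Let $d=2$ and $s=2^{-j}$. The dyadic squares of side $s$ in $I^2$ can be divided into at most $C/s$ classes $\mathcal Q_p$, and vectors $\gamma_p$ with $|\gamma_p|\le C$ can be chosen, so that the following hold.

{\rm(a)} If $\tilde\rho(\xi)=\gamma_p\cdot\xi$ on the squares of $\mathcal Q_p$, then $\|\rho-\tilde\rho\|_{L^2(I^2)}\le Cs^{3/2}$.

{\rm(b)} For each $p$ and $r$, at most $C$ squares of $\mathcal Q_p$ contain a point $\xi$ with $|r-\gamma_p\cdot\xi|\le2s$.
\end{lem}

\begin{proof}
The function $\rho$ is the support function of the compact convex set
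\[
\Omega^\circ=\{\gamma:\gamma\cdot\xi\le\rho(\xi)\text{ for all }\xi\}.
\]
For $0\le\theta\le\pi/2$ let $e_\theta=(\cos\theta,\sin\theta)$, and choose $\gamma(\theta)\in\Omega^\circ$ with $\gamma(\theta)\cdot e_\theta=\rho(e_\theta)$. As $\theta$ increases, $\gamma(\theta)$ moves monotonically along the boundary of $\Omega^\circ$, which has finite length. Hence there is a bounded nondecreasing function $V$ on $\R$ such that $|\gamma(\theta)-\gamma(\theta')|\le|V(\theta)-V(\theta')|$.

For integers $0\le p\le\pi/(2s)$ put $\gamma_p=\gamma(ps)$. Let $\mathcal Q_p$ consist of the squares whose centres have polar angle in $[ps,(p+1)s)$. A point $\xi=\tau e_\theta$ of such a square is within Euclidean distance $3s$ of a point $\eta$ on the ray through $e_{ps}$. In particular $|\theta-ps|\le5s/\tau$. Since $\gamma(\theta)\cdot\eta\le\rho(\eta)=\gamma_p\cdot\eta$,
\[
\begin{split}
0\le\rho(\xi)-\tilde\rho(\xi)&=(\gamma(\theta)-\gamma_p)\cdot\xi\le(\gamma(\theta)-\gamma_p)\cdot(\xi-\eta)\\
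&\le Cs\bigl(V(\theta+5s/\tau)-V(\theta-5s/\tau)\bigr).
\end{split}
\]
Thus $\|\rho-\tilde\rho\|_\infty\le Cs$. The integral in $\theta$ of the last difference is at most $Cs/\tau$, so polar coordinates give $\|\rho-\tilde\rho\|_1\le Cs^2$. These two bounds imply (a).

If $|r-\gamma_p\cdot\xi|\le2s$, then $|r-\rho(\eta)|\le Cs$. The square then lies within $Cs$ of the point $re_{ps}/\rho(e_{ps})$, which proves (b).
\end{proof}

Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For $\alpha>0$ put
\[
\phi(u)=u_+^\alpha\chi(u),\qquad\psi(u)=\phi(u)-2^{-\alpha}\phi(2u).
\]
Then $m_r=\phi(r-\rho)$, the function $\psi$ is smooth with support in $[1/2,2]$, and
\begin{equation}\label{tele}
\phi(u)=\sum_{n=0}^{j-1}2^{-n\alpha}\psi(2^nu)+2^{-j\alpha}\phi(2^ju).
\end{equation}
We write $\phi(u)=\int\Phi(t)e^{-itu}\,dt$ and $\psi(u)=\int\Psi(t)e^{-itu}\,dt$. The function $\Psi$ decreases rapidly, and letting $j\to\infty$ in \eqref{tele} shows that $|\Phi(t)|\le C(1+|t|)^{-1-\alpha}$.

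\begin{proof}[Proof of Lemma \ref{shell}]
Choose $s=2^{-j}$ with $M^{-5/7}\le s<2M^{-5/7}$, put $K=Ms$, and take $\tilde\rho$ from Lemma \ref{flat}. By \eqref{tele}, $m_r=F^r+G^r+H^r$, where
\[
\begin{split}
F^r&=\phi(r-\rho)-\phi(r-\tilde\rho),\\
G^r&=\sum_{n<j}2^{-n\alpha}\psi(2^n(r-\tilde\rho)),\qquad
H^r=s^\alpha\phi\Bigl(\frac{r-\tilde\rho}s\Bigr).
\end{split}
\]
We estimate the three parts separately.

\textbf{The error $F^r$.} We have
\[
F^r=\int\Phi(t)e^{-itr}(e^{it\rho}-e^{it\tilde\rho})\,dt,
\]
in which $r$ occurs only in a factor of modulus one. The set $A_M$ has at most $4M^2$ elements. The Cauchy--Schwarz and Bessel inequalities and Lemma \ref{flat}(a) give
\[
\begin{split}
\sum_{\nu\in A_M}\sup_r|\widehat{F^r}(\nu)|
&\le2M\int|\Phi(t)|\,\|e^{it\rho}-e^{it\tilde\rho}\|_2\,dt\\
&\le CM\int\frac{\min(1,|t|s^{3/2})}{(1+|t|)^{1+\alpha}}\,dt
\le CMs^{3\alpha/2}\le CM^{-1/224}.
\end{split}
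\]

\textbf{The interior part $G^r$.} For any numbers $c_q$, $|q|<2^j$, orthogonality of the finite Walsh transform and the Cauchy--Schwarz inequality give
\[
\sum_{|\nu'|<2^j}\Bigl|s^2\sum_q\omega_{\nu'}(sq)c_q\Bigr|\le s^{-1}\max_q|c_q|.
\]
Apply \eqref{local} to $e^{it\tilde\rho}$. On a square of $\mathcal Q_p$ the local coefficient has modulus $|g(st\gamma_p,\mu)|$. By the last inequality and Lemma \ref{expo}(a),
\[
\sum_{\nu\in A_M}\bigl|(e^{it\tilde\rho})^\wedge(\nu)\bigr|
\le s^{-1}\sum_{\mu\in A_K}\sup_{|y|\le Cs|t|}|g(y,\mu)|\le C\,\frac{|t|(1+s|t|)^2}K .
\]
We use this with $2^nt$ in place of $t$. Since $2^ns\le1$ for $n<j$,
\[
\sum_{\nu\in A_M}\sup_r|\widehat{G^r}(\nu)|
\le\frac CK\sum_{n<j}2^{n(1-\alpha)}\int|\Psi(t)|(1+|t|)^3\,dt\le Cs^{\alpha-1}K^{-1}.
\]

\textbf{The boundary part $H^r$.} On a square of $\mathcal Q_p$ we have
\[
H^r_q(\zeta)=s^\alpha\phi(r/s-\gamma_p\cdot q-\gamma_p\cdot\zeta),
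\]
and therefore
\[
|\widehat{H^r_q}(\mu)|\le s^\alpha\int|\Phi(t)|\,|g(t\gamma_p,\mu)|\,dt .
\]
This bound depends neither on $r$ nor on the position of the square within its class. By Lemma \ref{flat}(b), for fixed $r$ at most $C$ squares of each class contribute to \eqref{local}. Hence
\[
\sup_r|\widehat{H^r}(2^j\mu+\nu')|\le Cs^{2+\alpha}\sum_p\int|\Phi(t)|\,|g(t\gamma_p,\mu)|\,dt .
\]
There are $s^{-2}$ values of $\nu'$ and at most $C/s$ classes. Summing over $\mu\in A_K$ by Lemma \ref{expo}(b), we obtain
\[
\sum_{\nu\in A_M}\sup_r|\widehat{H^r}(\nu)|\le Cs^{\alpha-1}K^{7/9-\alpha}.
\]

The last bound also dominates the one for $G^r$. It is at most $CM^{-1/1008}$, because
\[
\frac57\cdot\frac1{16}-\frac27\Bigl(\frac{15}{16}-\frac79\Bigr)=-\frac1{1008}.\qedhere
\]
\end{proof}

We turn to the simplex. The next lemma identifies the numbers \eqref{ab} as critical orders. Its proof uses the following theorem of Stein \cite[Theorem 1]{st}. Let $1\le p\le2$, and let $(T_j)$ be a sequence of bounded translation invariant operators on $L^p$ of a compact abelian group. If $f\mapsto\sup_j|T_jf|$ is not of weak type $(L^p,L^p)$, then $\sup_j|T_jf|=\infty$ a.e.\ for some $f\in L^p$. As usual, we identify $I^d$ with the $d$-th power of the dyadic group up to a null set.

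\begin{lem}\label{critical}
Let $\alpha>0$.

{\rm(a)} If $\alpha>\alpha_d$, then $\sigma_*^{\tr,\alpha}$ is of weak type $(L^1,L^1)$. If $\alpha>\beta_d$, then the operators $\sigma_R^{\tr,\alpha}$ are uniformly bounded on $L^1$ and on $L^\infty$.

{\rm(b)} If $\alpha<\alpha_d$, there are $p>1$ and $f\in L^p(I^d)$ with $\limsup_{R\to\infty}|\sigma_R^{\tr,\alpha}f|=\infty$ a.e. If $\alpha<\beta_d$, then the operators $\sigma_R^{\tr,\alpha}$ are not uniformly bounded on $L^1$.
\end{lem}

\begin{proof}
(a) By \eqref{tele}, $m_r=\sum_{n\ge0}2^{-n\alpha}F^{n,r}$ with $F^{n,r}=\psi(2^n(r-\ell))$. Put
\[
c(u,\mu)=\int_{I^d}\psi(u-\ell(\zeta))\omega_\mu(\zeta)\,d\zeta .
\]
Then $c(u,\mu)=0$ unless $0\le u\le d+2$, and
\[
|c(u,\mu)|\le c^*(\mu):=\int|\Psi(t)|\,|g((t,\dots,t),\mu)|\,dt .
\]
Lemma \ref{expo}(a) gives $\sum_{\mu\in A_K}c^*(\mu)\le C/K$. From \eqref{local} and \eqref{sym},
\[
\widehat{F^{n,r}}(2^n\mu+\nu')=2^{-dn}\sum_Np_{n,N}(2^{-n}\nu')\,c(2^nr-N,\mu).
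\]
For fixed $r$ only $d+3$ values of $N$ can contribute. The functions $p_{n,N}$ are constant on dyadic cubes of side $2^{-n}$, so averaging over $\nu'$ is the same as taking $\E$. Therefore
\[
\begin{split}
\sum_\nu\log(2+|\nu|)\sup_r|\widehat{F^{n,r}}(\nu)|&\le C(n+1)\,\E\|P_n\|,\\
\sup_r\sum_\nu|\widehat{F^{n,r}}(\nu)|&\le C\max_N\E|p_{n,N}|.
\end{split}
\]
Multiply by $2^{-n\alpha}$, sum in $n$, and apply Lemma \ref{transfer}.

(b) Let $f_n=\sum_{|k|<2^n}\omega_k=2^{dn}\mathbf 1_{[0,2^{-n})^d}$. Then
\[
R^\alpha\sigma_R^{\tr,\alpha}f_n=\sum_N(R-N)_+^\alpha\,p_{n,N}.
\]
We invert this relation. Take $b\in C_c^\infty(-1,1)$ with $b(0)=1$ and an integer $m>\alpha+1$, and set
\[
h(v)=c\int_v^\infty(\tau-v)^{m-\alpha-2}b^{(m)}(\tau)\,d\tau .
\]
By the beta integral and Taylor's formula, $c$ can be chosen so that $\int h(v)(v-u)_+^\alpha\,dv=b(u)$ for all $u$. The function $h$ is continuous and vanishes for $v\ge1$. Integration by parts gives $h(v)=O(|v|^{-\alpha-2})$ as $v\to-\infty$, so $h$ is integrable. Since $b$ vanishes at the nonzero integers,
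\[
p_{n,N}=\int_0^{N+1}h(R-N)R^\alpha\sigma_R^{\tr,\alpha}f_n\,dR .
\]
Only $N<d2^n$ occur, and hence
\[
\|P_n\|\le C2^{n\alpha}\sigma_*^{\tr,\alpha}f_n,\qquad
\max_N\E|p_{n,N}|\le C2^{n\alpha}\sup_R\|\sigma_R^{\tr,\alpha}f_n\|_1 .
\]
As $\|f_n\|_1=1$, the second inequality proves the assertion for $\alpha<\beta_d$.

If $\alpha<\alpha_d$, choose $1<p\le2$ with $\alpha+d(1-1/p)<\alpha_d$. On $I^d$ weak $L^p$ embeds in $L^1$. A weak type $(L^p,L^p)$ bound would thus give
\[
\E\|P_n\|\le C2^{n\alpha}\|f_n\|_p=C2^{n(\alpha+d(1-1/p))},
\]
contrary to \eqref{ab}. The means are continuous in $R$, so Stein's theorem applies to the family with rational $R$. It gives $f\in L^p$ with $\sigma_*^{\tr,\alpha}f=\infty$ a.e. The means stay bounded when $R$ does, and (b) follows.
\end{proof}

By \eqref{Pn}, the polynomial $P_{n+1}(z)$ has the same distribution as
\begin{equation}\label{rec}
a(z)P_n(z^2),\qquad a(z)=\prod_{i=1}^d(1\pm z),
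\end{equation}
where the signs are fair, independent, and independent of $P_n$. Also, $P_n(-z)$ has the same distribution as $P_n(z)$, and reversing the order of the coefficients turns $P_n$ into $\pm P_n$. In the next proof we identify a polynomial with its list of coefficients.

\begin{proof}[Proof of Lemma \ref{small}]
\textbf{Case A: $\beta_3<1$.} Let $Q_n$ be the polynomial \eqref{Pn} in dimension two, and let $\|\cdot\|_2$ be the Euclidean norm of the coefficients. In dimension three $P_n=Q_n\sum_{k<2^n}\omega_k(x^3)z^k$. Orthogonality in $x^3$ gives $\E|p_{n,N}|\le\E\|Q_n\|_2$.

To estimate this expectation we may generate the $Q_n$ by $Q_{n+1}(z)=a_n(z)Q_n(z^2)$ with independent $a_n$. Here $a_n$ equals $1-z^2$ with probability $1/2$, and $(1\pm z)^2$ otherwise. On the unit circle $\E|a_n|^2=4$. So, given $Q_n$, the mean of $\|Q_{n+1}\|_2^2$ is $4\|Q_n\|_2^2$.

If $a_n=1-z^2$, then $Q_{n+1}(z^2)$ is a polynomial in $z^4$, and so $\|Q_{n+2}\|_2=\|a_{n+1}\|_2\|Q_{n+1}\|_2$. Thus the mean of $\|Q_{n+2}\|_2$ over $a_{n+1}$ is at most $c(a_n)\|Q_{n+1}\|_2$, where $c(1-z^2)=(\sqrt2+\sqrt6)/2$ and $c=2$ otherwise. Since $\E c^2=3+\sqrt3/2$, the Cauchy--Schwarz inequality in $a_n$ gives
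\[
\E\|Q_{n+2}\|_2\le(12+2\sqrt3)^{1/2}\,\E\|Q_n\|_2 .
\]
The constant is smaller than $4$, so $\beta_3<1$.

\textbf{Case B: $\beta_4>1$.} Let $d=4$ and $\tilde P_n(z)=z^{-2(2^n-1)}P_n(z)$. Then \eqref{rec} holds for $\tilde P_n$ with the factor $\tilde a=z^{-2}a$. This factor is
\[
(1,\pm4,6,\pm4,1),\qquad(1,\pm2,0,\mp2,-1),\qquad(1,0,-2,0,1)
\]
with total probabilities $1/8$, $1/2$ and $3/8$ respectively. For $q=q_{-1}z^{-1}+q_0+q_1z$, let $L_n(q)$ be the mean modulus of the constant term of $q\tilde P_n$. If $q'(z^2)$ denotes the even part of $q\tilde a$, then $L_{n+1}(q)$ is the mean of $L_n(q')$ over $\tilde a$.

Put $u_n=L_n(0,1,0)$ and $v_n=L_n(1,0,-1)$. The seminorm $L_n$ is invariant under $z\mapsto-z$, so $L_n(q)\ge|q_0|u_n$. For $q=(0,1,0)$ the three types of factor give $q'=(1,6,1)$, $(1,0,-1)$ and $(1,-2,1)$. For $q=(1,0,-1)$ they give $q'=\pm(4,0,-4)$, $\pm(2,-4,2)$ and $0$. Consequently
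\[
u_{n+1}\ge\tfrac32u_n+\tfrac12v_n,\qquad v_{n+1}\ge2u_n+\tfrac12v_n,\qquad u_0=1 .
\]
The matrix of this recursion is positive, with largest eigenvalue $1+\sqrt5/2>2$. Since $u_n=\E|p_{n,2(2^n-1)}|$, we get $\beta_4\ge\log_2(1+\sqrt5/2)>1$.

\textbf{Case C: $\alpha_3>1$.} Let $d=3$ and suppose that $\alpha_3\le1$. For $0<\theta<1/2$ and a real polynomial $q$ of degree at most two, define
\[
\begin{split}
[q]_\theta&=c_\theta\sum_{n\ge0}\theta^n\,\E\|qP_n\|,\\
Z_\theta&=c_\theta\sum_{n\ge0}\theta^n\,\E\max\bigl(\|(4+4z)P_n\|,\|(1+6z+z^2)P_n\|\bigr).
\end{split}
\]
The series converge by our supposition, and we choose $c_\theta$ so that $[1]_\theta=1$. Then $[q]_\theta$ is at most the sum of the moduli of the coefficients of $q$, and $Z_\theta\le8$. Along a sequence $\theta\uparrow1/2$ we obtain a limiting seminorm $[q]=[q_0,q_1,q_2]$ and a limiting number $Z$. The symmetries of $P_n$ give
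\[
[q_0,q_1,q_2]=[q_2,q_1,q_0]=[q_0,-q_1,q_2],\qquad[q_0,q_1,0]=[0,q_0,q_1]=:[q_0,q_1].
\]
Introduce the abbreviations
\[
\begin{gathered}
u=[1]=1,\qquad v=[1,1],\qquad t=[1,3],\qquad w=[1,2,1],\\
x=[1,2,-3],\qquad y=[1,6,5],\qquad h=[1,10,5].
\end{gathered}
\]
Since $[q_0,q_1]=[q_1,q_0]$, the triangle inequality gives $[q_0,q_1]\ge\frac12(q_0+q_1)v$.

The factor $a$ in \eqref{rec} is one of
\[
(1,3,3,1),\qquad(1,1,-1,-1),\qquad(1,-1,-1,1),\qquad(1,-3,3,-1),
\]
with probabilities $1/8$, $3/8$, $3/8$, $1/8$. If $q(z)a(z)=q_e(z^2)+zq_o(z^2)$, then
\[
\|q(z)a(z)P_n(z^2)\|=\max(\|q_eP_n\|,\|q_oP_n\|).
\]
For the $i$-th factor let $q^{(i)}$ be either $q_e$ or $q_o$. Summing in $n$ and passing to the limit, we find
\begin{equation}\label{rule}
16[q]\ge[q^{(1)}]+3[q^{(2)}]+3[q^{(3)}]+[q^{(4)}].
\end{equation}
We use the following choices.
{\small
\[
\begin{array}{c|cccc}
q&q^{(1)}&q^{(2)}&q^{(3)}&q^{(4)}\\\hline
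(1)&(1,3)&(1,-1)&(1,-1)&(1,3)\\
(1,3)&(6,10)&(4,-4)&(1,-4,3)&(0,8)\\
(1,2,1)&(1,10,5)&(1,2,-3)&(1,-2,1)&(1,-2,1)\\
(1,2,-3)&(1,6,-7)&(3,-6,3)&(1,-6,5)&(-1,14,3)\\
(1,-6,5)&(1,-10,9)&(-5,10,-5)&(1,10,-11)&(1,26,21)\\\hline
(1,1)&(4,4),\ (1,6,1)&(2,-2)&(1,-2,1)&(-2,2)\\
(1,6,1)&(1,22,9)&(1,6,-7)&(1,-6,5)&(1,-14,-3)
\end{array}
\]}
The entries are estimated by the triangle inequality. In each line below, the identity on the left gives the inequality on the right.
{\small
\[
\begin{array}{l@{\qquad}l}
(1,4,3)+(0,2,2)=(1,6,5)&{[1,-4,3]}\ge y-2v\\
(1,6,-7)+(-1,2,-1)=(0,8,-8)&{[1,6,-7]}\ge8v-w\\
(-1,14,3)+(1,10,5)=(0,24,8)&{[-1,14,3]}\ge8t-h\\
(-1,10,-9)+(1,10,-11)=(0,20,-20)&{[1,-10,9]}+[1,10,-11]\ge20v\\
(1,10,-11)+(-1,2,-1)=(0,12,-12)&{[1,10,-11]}\ge12v-w\\
(1,26,21)+(-1,1,0)=(0,27,21)&{[1,26,21]}\ge23v\\
(-1,2,3)+(1,10,5)=(0,12,8)&x+h\ge10v\\
(1,22,9)+(-1,14,3)=(0,36,12)&{[1,22,9]}+[1,-14,-3]\ge12t
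\end{array}
\]}
With these estimates, \eqref{rule} and the first five rows of the table yield
\begin{align}
8u&\ge t+3v,\label{r1}\\
16t&\ge14v+3y+8u,\label{r2}\\
12w&\ge3x+h,\label{r3}\\
16x+h&\ge8v+8w+3y+8t,\label{r4}\\
16y&\ge67v+13w.\label{r5}
\end{align}

In the sixth row we keep both polynomials in the first column. This gives $16v\ge Z+8v+3w$. To estimate $Z$ we apply \eqref{rec} once more, using $4+4z$ for the second factor and $1+6z+z^2$ for the other three. By the last two rows,
\[
16Z\ge[1,22,9]+24v+3y+[1,-14,-3]\ge24v+3y+12t .
\]
Eliminating $Z$, we arrive at
\begin{equation}\label{r6}
104v\ge48w+3y+12t .
\end{equation}
In particular $v>0$, because $t\ge3u-u=2$.

These inequalities are inconsistent. From \eqref{r1} and \eqref{r2},
\begin{equation}\label{r7}
15t\ge17v+3y .
\end{equation}
From \eqref{r3}, \eqref{r4} and $x+h\ge10v$,
\[
180w\ge2(16x+h)+13(x+h)\ge146v+16w+6y+16t,
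\]
that is, $82w\ge73v+3y+8t$. Inserting \eqref{r7} gives $1230w\ge1231v+69y$. Inserting \eqref{r5} then gives $18783w\ge24319v$. Hence $w\ge1.2947v$, and \eqref{r5} and \eqref{r7} yield $y\ge5.239v$ and $t\ge2.181v$. It follows that
\[
48w+3y+12t\ge104.03\,v,
\]
which contradicts \eqref{r6}. Therefore $\alpha_3>1$.
\end{proof}

\begin{lem}\label{large}
The numbers \eqref{ab} satisfy \eqref{asym}.
\end{lem}

\begin{proof}
Put $h(t)=\frac12\log_2(1+|\sin t|)-\kappa$. This function has period $\pi$, and its sign is that of $|\sin t|-\sqrt3/2$. The mean of $|1\pm e^{it}|$ over the two signs is $(1+|\sin t|)^{1/2}$. So \eqref{Pn} gives
\begin{equation}\label{circle}
\E|P_n(e^{it})|=2^{\kappa dn}\,2^{d\sum_{j<n}h(2^jt)}.
\end{equation}
At $t=2\pi/3$ the sum in the exponent vanishes. As $P_n$ has at most $d2^n$ coefficients, $\beta_d\ge\kappa d-1$. The inequality $\beta_d\le\alpha_d$ is clear.

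For the upper bound write $h=h_+-h_-$ and put $\eta(t)=h_+(t)-h_-(2t)$. Then
\[
\sum_{j<n}h(2^jt)=\sum_{j<n}\eta(2^jt)+O(1).
\]
We claim that $\eta\le0$, with equality only if $h(t)\le0\le h(2t)$. This is evident when $h(t)\le0$. When $h(t)>0$, we may assume by symmetry that $\pi/3<t\le\pi/2$. There $\sin t+\sin2t$ is strictly decreasing, hence smaller than $\sqrt3$. Concavity of the logarithm gives $h(t)+h(2t)<0$, and so $\eta(t)<0$. This proves the claim.

In particular, $\eta(t)=\eta(2t)=0$ forces $h(2t)=0$, which holds at only four points modulo $\pi$. Fix $m\ge2$ and put
\[
G(t)=2^{\sum_{j<m}\eta(2^jt)},\qquad B_d=\max_t\sum_{k=0}^{2^m-1}G(t+k\pi2^{-m})^d .
\]
The function $G$ is continuous, at most $1$, and less than $1$ away from those four points. Surround each of them by an open interval shorter than $\pi2^{-m}$. Each interval contains at most one of the points $t+k\pi2^{-m}$ modulo $\pi$, and outside the intervals $G^d\to0$ uniformly. Hence $B_d\le5$ for large $d$.

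For every continuous $\pi$-periodic $F\ge0$, averaging over the shifts $k\pi2^{-m}$ gives
\[
\int_0^\pi G(t)^dF(2^mt)\,dt\le2^{-m}B_d\int_0^\pi F(t)\,dt .
\]
We apply this repeatedly in \eqref{circle} and obtain
\[
\E\|P_n\|\le\frac1{2\pi}\int_0^{2\pi}\E|P_n(e^{it})|\,dt\le C_{d,m}\,2^{\kappa dn}(2^{-m}B_d)^{n/m}.
\]
Thus $\alpha_d\le\kappa d-1+m^{-1}\log_25$ for large $d$. Since $m$ is arbitrary, \eqref{asym} follows.
\end{proof}

We can now prove the theorems. All the means considered converge uniformly for every Walsh polynomial. By density, a weak type $(L^1,L^1)$ bound for the maximal operator therefore implies a.e.\ convergence on $L^1$, and uniform boundedness of the means implies norm convergence.

\begin{proof}[Proof of Theorem \ref{plane}]
For $\alpha=15/16$ apply Lemmas \ref{shell} and \ref{transfer}. If $\alpha'>\alpha$ and $u\ge0$, then
\[
(1-u)_+^{\alpha'}=c\int_0^1(1-\tau)^{\alpha'-\alpha-1}\tau^\alpha(1-u/\tau)_+^\alpha\,d\tau,
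\]
where $c$ makes the weight a probability density. So a mean of order $\alpha'$ is an average of means of order $\alpha$, and it satisfies the same bounds. Finally, for $u\ge0$,
\[
(1-u^2)_+^\alpha=2^\alpha\sum_{j\ge0}\binom\alpha j(-2)^{-j}(1-u)_+^{\alpha+j},
\]
and the coefficients are absolutely summable. This transfers the bounds to the Bochner--Riesz means.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
We have $\beta_d\ge0$ because $p_{n,0}=1$. The remaining assertions follow from Lemmas \ref{critical} and \ref{large} and the Banach--Steinhaus theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Integrating \eqref{Pn} in the last variable gives the same polynomial in one dimension less. Hence $\alpha_d$ and $\beta_d$ are nondecreasing in $d$. By Lemma \ref{small}, $\alpha_d>1$ for $d\ge3$, $\beta_d<1$ for $d\le3$, and $\beta_d>1$ for $d\ge4$.

The function $R\sigma_R^{\tr,1}f$ is affine in $R$ on $[n,n+1]$. So on this interval $\sigma_R^{\tr,1}f$ is a convex combination of $\sigma_n^{\tr}f$ and $\sigma_{n+1}^{\tr}f$. The unboundedness statements of Lemma \ref{critical}(b) with $\alpha=1$ therefore hold along the integers.

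Part (a) now follows from Lemma \ref{critical}(b) for $d\ge3$. For $d\le2$ it is the theorem of Fine and of G\'at, and it is also contained in Theorem \ref{plane}.

For $d\le3$, Lemma \ref{critical}(a) shows that the means are uniformly bounded on $L^1$ and $L^\infty$. A function in $C([0,1]^d)$ is a uniform limit of Walsh polynomials on $I^d$, so the positive assertions of (b) follow. For $d\ge4$, Lemma \ref{critical}(b) shows that the $L^1$ norms of the kernels of $\sigma_n^{\tr}$ are unbounded. These numbers are both the norms of $\sigma_n^{\tr}$ on $L^1$ and the norms of the functionals $f\mapsto\sigma_n^{\tr}f(0)$ on $C([0,1]^d)$. The Banach--Steinhaus theorem gives the negative assertions of (b).
\end{proof}

\end{document}
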